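\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bn}{\mathbb N}
\newcommand{\bc}{\mathbb C}
\newcommand{\bt}{\mathbb T}
\newcommand{\dist}{{\rm dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\B}{\mathcal B(X)}
\newcommand{\K}{\mathcal K(X)}
\newcommand{\pt}[1]{\medskip\noindent$\diamond$ \textbf{#1}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\title[Point-dissipativity and pullback attractors]
{Point-dissipativity, recurrence and pullback attractors of set-valued processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

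\begin{document}

\begin{abstract}
We study the existence of pullback attractors for multivalued processes when a bounded set is only known to attract single points. For upper semicontinuous processes that are recurrent in time, we show that the monotone dissipativity in the existence theorem of Coti Zelati and Kalita can be replaced by point-dissipativity at one instant, provided the limit sets are bounded in the past. For continuous cocycles over a measure preserving flow, asymptotic compactness and point-dissipativity alone characterize the existence of the attractor, almost surely. Over a compact flow, this characterization holds for all continuous cocycles exactly at the periodic points; if the limit sets are precompact in the past, it holds exactly at the backward recurrent points. Further counterexamples show that the continuity assumptions cannot be replaced by their usual weaker forms.
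\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent Differential inclusions, and partial differential equations whose solutions are not known to be unique, lead to Cauchy problems of the form
$$
u_t\in F(t,u),\quad t>\tau,\qquad u(\tau)=x\in X.
$$
The values at time $t$ of all solutions form a set $U(t,\tau;x)$, and the family $U$ is a multivalued process. Its behavior as $\tau\to-\infty$ is described by the pullback attractor \cite{CLR}. Following the minimal approach of \cite{CCP}, Coti Zelati and Kalita \cite{CZK} proved that a backward bounded pullback attractor exists if and only if $U$ is asymptotically compact and monotonically dissipative. The latter condition asks that every bounded set be absorbed, at every time, by a nondecreasing family of bounded sets.

In the autonomous theory it is enough to absorb points, once some continuity is available. This is classical for semigroups \cite{Hale}, and was extended to multivalued semiflows in \cite{MV,CZ}. The nonautonomous results known to us require uniformity in time. Caraballo, Carvalho, Langa and Rivero \cite{CCLR} treat single-valued equicontinuous processes in which the entering time of a point does not depend on the initial time. In the skew-product theory \cite{Cheban}, point-dissipativity is imposed forward in time and over every point of the base. Whether pullback point-dissipativity yields an attractor for multivalued processes is posed as an open problem in \cite[Section 6]{CZK}.

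In this article we answer that question. Point-dissipativity is meant in the weakest usual sense: a bounded set attracts $U(0,\tau;x)$ as $\tau\to-\infty$ for each fixed $x$. No rate is prescribed, and nothing is required at final times other than $0$. The statement one would hope for is
\begin{equation}\label{eq:star}
\begin{gathered}
\text{$U$ has a pullback attractor if and only if}\\
\text{$U$ is asymptotically compact and point-dissipative at time $0$.}
\end{gathered}
\end{equation}
Its validity turns out to be decided by the recurrence of the time dependence.
\begin{itemize}
\item It holds for upper semicontinuous recurrent processes with backward bounded limit sets, strict or not (Theorem \ref{thm:main}). This covers periodic, almost periodic and Poisson stable time dependence.
\item It holds, with no assumption on the limit sets, for almost every realization of a continuous cocycle over a measure preserving flow (Theorem \ref{thm:random}).
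\item At a given point of a compact driving flow, it holds for all continuous cocycles if and only if the point is periodic. It holds for all those with backward compact limit sets if and only if the point is backward recurrent (Theorem \ref{thm:class}).
\end{itemize}
In particular, \eqref{eq:star} is false in general, even for single-valued quasi-periodic processes on $\br^4$.

The positive results rest on adding up return times, a device from topological dynamics due to Furstenberg and Weiss \cite{FW}. It produces a single point that fails to be attracted along a whole sequence of initial times. Poincar\'e recurrence was used by Crauel \cite{Cr99} to show that random attractors are determined by the attraction of compact sets; here we go down to points.

\subsection{Plan of the article}
Section \ref{sec:multi} contains the basic lemma and two existence results that need no recurrence, which extend those of \cite{CZK} and \cite{CCLR}. The main theorem is proved in Section \ref{sec:rec}. Section \ref{sec:coc} deals with cocycles over measure preserving and compact flows. The counterexamples are constructed in Section \ref{sec:ex}.

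\section{Multivalued processes and point-dissipativity}\label{sec:multi}

\noindent Let $(X,\varrho)$ be a complete metric space and $\B$ the family of its nonempty bounded subsets. For nonempty sets we write
$$
\dist(A,B)=\sup_{y\in A}\inf_{x\in B}\varrho(x,y),\qquad N_\eps(B)=\{x:\dist(x,B)\le\eps\}.
$$
The inequality $\dist(A,C)\le\dist(A,B)+\dist(B,C)$ will be used freely. Results of \cite{CZK} are quoted with the numbering of the arXiv version.

\begin{definition}
An \emph{m-process} is a family of nonempty sets $U(t,\tau;x)\subset X$, for $\tau\le t$ and $x\in X$, such that $U(t,t;x)=\{x\}$ and
$$
U(t,\tau;x)\subset U(t,s;U(s,\tau;x)),\qquad \tau\le s\le t.
$$
Here $U(t,s;A)=\bigcup_{y\in A}U(t,s;y)$. The m-process is
\begin{itemize}
\item \emph{strict} if equality holds above;
\item \emph{upper semicontinuous} if $\dist(U(t,\tau;x_n),U(t,\tau;x))\to0$ whenever $\tau\le t$ and $x_n\to x$;
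\item \emph{asymptotically compact} if, for $t\in\br$, $B\in\B$ and $\tau_n\to-\infty$, every sequence $\xi_n\in U(t,\tau_n;B)$ has a convergent subsequence.
\end{itemize}
\end{definition}

\subsection{Limit sets and attractors}
A set $C$ \emph{attracts} $B$ at time $t$ if $\dist(U(t,\tau;B),C)\to0$ as $\tau\to-\infty$. The \emph{pullback attractor} is a family of compact sets $A(t)$ such that $A(t)$ attracts every $B\in\B$ at time $t$, and is contained in every closed set with this property. Let $\omega(t,B)$ be the set of limits of sequences $\xi_n\in U(t,\tau_n;B)$ with $\tau_n\to-\infty$, and put $\Omega(B)=\{\omega(t,B):t\in\br\}$.

Every closed set attracting $B$ at time $t$ contains $\omega(t,B)$. If $U$ is asymptotically compact and $B\in\B$, then $\omega(t,B)$ is nonempty, compact, and attracts $B$ at time $t$ \cite[Lemma 2.5]{CZK}. The following facts are immediate.
\begin{enumerate}[label=(A.\arabic*)]
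\item\label{A1} If $U$ is asymptotically compact, $D\in\B$, and $\omega(t,B)\subset\omega(t,D)$ for all $t\in\br$ and $B\in\B$, then $\Omega(D)$ is the pullback attractor.
\item\label{A2} If the pullback attractor exists, then $U$ is asymptotically compact and $\omega(t,B)\subset A(t)$ for all $t\in\br$ and $B\in\B$.
\end{enumerate}

A family $\{K(t)\}$ is \emph{backward bounded} (\emph{backward compact}) if $\bigcup_{s\le t}K(s)$ is bounded (relatively compact) for every $t$. We say that $U$ has \emph{backward bounded} (\emph{backward compact}) \emph{limit sets} if every $\Omega(B)$, $B\in\B$, has this property.

\begin{definition}
The m-process $U$ is \emph{monotonically dissipative} if there is a nondecreasing family $B_0(t)\in\B$ such that, for all $t\in\br$ and $B\in\B$, we have $U(t,\tau;B)\subset B_0(t)$ for all sufficiently negative $\tau$. It is \emph{point-dissipative at time $t$} if there is $B_0\in\B$ with
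$$
\lim_{\tau\to-\infty}\dist(U(t,\tau;x),B_0)=0\qquad\forall x\in X.
$$
Such a set $B_0$ is called \emph{point-attracting} at time $t$.
\end{definition}

A process with a pullback attractor is point-dissipative at every time. Thus only the ``if'' part of \eqref{eq:star} is in question. Our point of departure is the following result.

\begin{theorem}[{\cite[Theorem 3.5]{CZK}}]\label{thm:CZK}
An m-process has a backward bounded pullback attractor if and only if it is asymptotically compact and monotonically dissipative.
\end{theorem}

\subsection{Points that avoid a bounded set}
When the inclusion in \ref{A1} fails, some points stay away from $D$ for an arbitrarily long time.

\begin{lemma}\label{lem:avoid}
Let $U$ be asymptotically compact, let $B,D\in\B$, and assume that $\omega(t,B)\not\subset\omega(t,D)$. Then there is $T\le t$ with the following property. For every $\tau\le T$ there is a sequence $y_m\to y\in\omega(\tau,B)$ such that
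\begin{equation}\label{eq:avoid}
U(\sigma,\tau;y_m)\not\subset D\qquad\forall\sigma\in[\tau,T],\ \forall m.
\end{equation}
If $U$ is upper semicontinuous and $D=N_\eps(B_0)$, then also
\begin{equation}\label{eq:avoid2}
\dist(U(\sigma,\tau;y),B_0)\ge\eps\qquad\forall\sigma\in[\tau,T].
\end{equation}
\end{lemma}

\begin{proof}
Since $\omega(t,D)$ is closed, there are $\delta>0$, $\tau_m\to-\infty$ and $\xi_m\in U(t,\tau_m;B)$ with $\xi_m\notin N_\delta(\omega(t,D))$. Choose $T\le t$ so that $U(t,\sigma;D)\subset N_\delta(\omega(t,D))$ for all $\sigma\le T$.

Fix $\tau\le T$. For large $m$ there is $y_m\in U(\tau,\tau_m;B)$ with $\xi_m\in U(t,\tau;y_m)$. Along a subsequence, $y_m\to y\in\omega(\tau,B)$. If we had $U(\sigma,\tau;y_m)\subset D$ for some $\sigma\in[\tau,T]$, then
$$
\xi_m\in U(t,\sigma;U(\sigma,\tau;y_m))\subset U(t,\sigma;D)\subset N_\delta(\omega(t,D)),
$$
which is false. This proves \eqref{eq:avoid}. For $D=N_\eps(B_0)$ it gives
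$$
\eps<\dist(U(\sigma,\tau;y_m),U(\sigma,\tau;y))+\dist(U(\sigma,\tau;y),B_0),
$$
and \eqref{eq:avoid2} follows as $m\to\infty$.
\end{proof}

Together with \ref{A1}, this yields at once a criterion which involves no continuity, and in which each point has its own entering time.

\begin{proposition}\label{prop:crit}
Let $U$ be asymptotically compact and $D\in\B$. Assume that for all $B\in\B$ and $T\le0$ there are $\tau\le T$ and a neighborhood $W$ of $\omega(\tau,B)$ such that each $y\in W$ satisfies $U(\sigma,\tau;y)\subset D$ for some $\sigma\in[\tau,T]$. Then $\Omega(D)$ is the pullback attractor.
\end{proposition}

A monotonically dissipative process satisfies this assumption with $D=B_0(0)$, $W=N_1(D)$ and $\sigma=T$. Hence the proposition contains the existence assertion of Theorem \ref{thm:CZK}.

\subsection{Uniform point-dissipativity}
If the entering time of a point is uniform along one sequence of initial times, the passage from points to bounded sets is short.

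\begin{theorem}\label{thm:unif}
Let $U$ be asymptotically compact with backward compact limit sets. Assume that there are $B_0\in\B$ and $s_n\to-\infty$ such that for every $x\in X$ there is $r\ge0$ with
\begin{equation}\label{eq:unif}
\dist(U(s_n+r,s_n;x_n),B_0)\to0\qquad\text{whenever }x_n\to x.
\end{equation}
Then $\Omega(N_\eps(B_0))$ is the pullback attractor, for every $\eps>0$.
\end{theorem}

\begin{proof}
Otherwise, by \ref{A1}, Lemma \ref{lem:avoid} applies with $D=N_\eps(B_0)$ and some $t$, $B$. For large $n$ it gives $x_n\in N_{1/n}(\omega(s_n,B))$ such that $U(\sigma,s_n;x_n)\not\subset D$ for all $\sigma\in[s_n,T]$. By backward compactness, a subsequence of $x_n$ converges to some $x$. Replace the other terms by $x$, and let $r$ be as in \eqref{eq:unif}. Since $s_n+r\le T$ for large $n$, we contradict \eqref{eq:unif}.
\end{proof}

\begin{remark}
Condition \eqref{eq:unif} holds if $U(s_n+r,s_n;x)\subset B_0$ for large $n$ and the maps $U(s_n+r,s_n;\cdot)$ are upper semicontinuous at $x$ uniformly in $n$. The strong asymptotic compactness assumed in \cite{CCLR} implies asymptotic compactness and backward compactness of the limit sets. So the existence theorem of \cite{CCLR} for point-dissipative processes extends to non-strict m-processes, without its strong boundedness hypothesis.
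\end{remark}

\section{Recurrent m-processes and their attractors}\label{sec:rec}

\noindent We now give up all uniformity of the entering times. In its place we ask that the process come back close to itself in the remote past.

\subsection{Recurrence}
Let $\bt$ stand for $\br$ or $\bz$. The integer case is needed only in Theorem \ref{thm:random}.

\begin{definition}\label{def:rec}
A sequence $s_n\to-\infty$ in $\bt$ is a \emph{return sequence on $K\subset X$} if
\begin{equation}\label{eq:rec}
\lim_{n\to\infty}\sup_{x\in K}\dist\big(U(t+s_n,\tau+s_n;x),U(t,\tau;x)\big)=0
\end{equation}
for all $\tau\le t$ in $\bt$. The m-process is \emph{recurrent on bounded} (\emph{compact}) \emph{sets} if it has a return sequence, with $\bt=\br$, on every bounded (compact) set.
\end{definition}

Autonomous and periodic m-processes are recurrent on bounded sets. So is the process generated by an equation with almost periodic, or just backward Poisson stable, forcing, provided the solutions depend continuously on the forcing, uniformly for bounded initial data.

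\subsection{From points to bounded sets}
The following proposition is the core of the article.

\begin{proposition}\label{prop:core}
Let $U$ be upper semicontinuous and asymptotically compact, and let $B_0$ be point-attracting at time $0$. Let $B\in\B$, and let $s_n$ be a return sequence on $K$. Assume one of the following.
\begin{enumerate}[label=(\alph*)]
\item The set $K$ is compact, and there is $J\subset\bt$ with $0\in J$ such that, for every $\tau\in J$, we have $\omega(\tau,B)\subset K$ and $\tau+s_n\in J$ for all large $n$.
\item The set $K$ is bounded, $\bt=\br$, and $N_1(\omega(\tau,B))\subset K$ for all $\tau\le0$.
\end{enumerate}
Then $\omega(t,B)\subset\omega(t,N_\eps(B_0))$ for all $t\in\br$ and $\eps>0$.
\end{proposition}

\begin{proof}
In case (b) put $J=(-\infty,0]$. Suppose that the inclusion fails for some $t$ and $\eps$, and let $T$ be given by Lemma \ref{lem:avoid} with $D=N_\eps(B_0)$.

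\medskip\noindent\emph{Step 1: a sequence of initial times.}
We construct $t_k\in J$ inductively, starting from $t_1=0$, and write
$$
V_k(a,b;x)=U(t_k+a,t_k+b;x),\qquad b\le a.
$$
Given $t_k$, choose a positive integer $r_k$ such that
\begin{equation}\label{eq:rk}
\dist\big(V_k(0,-r_k;K),\omega(t_k,K)\big)\le2^{-k}.
\end{equation}
This is possible because $K$ is bounded. Consider the finite set of pairs
$$
W_k=\{(-t_j,0),\ (0,-r_j)\ :\ j\le k\}.
$$
Put $t_{k+1}=t_k+s_n$, with $n$ so large that $t_{k+1}\in J$, $t_{k+1}\le t_k-1$, and
$$
\sup_{x\in K}\dist\big(V_{k+1}(a,b;x),V_k(a,b;x)\big)\le2^{-k}\qquad\forall(a,b)\in W_k.
$$
The last condition can be met by \eqref{eq:rec}. Summing these bounds, we obtain
\begin{equation}\label{eq:sum}
\sup_{x\in K}\dist\big(V_k(a,b;x),V_j(a,b;x)\big)\le2^{1-j}\qquad\forall k>j,\ \forall(a,b)\in W_j.
\end{equation}
For $k$ so large that $t_k\le T$, Lemma \ref{lem:avoid} provides $x_k\in\omega(t_k,B)\subset K$ with
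\begin{equation}\label{eq:xk}
\dist(U(\sigma,t_k;x_k),B_0)\ge\eps\qquad\forall\sigma\in[t_k,T].
\end{equation}

\medskip\noindent\emph{Step 2: a subsequence of $x_k$ converges.}
In case (a) this is clear. In case (b), let $k>j$. For all sufficiently negative $\tau$ we have $U(t_k-r_j,\tau;B)\subset N_1(\omega(t_k-r_j,B))\subset K$, and hence
$$
U(t_k,\tau;B)\subset U(t_k,t_k-r_j;K)=V_k(0,-r_j;K).
$$
Thus $x_k$ lies in the closure of $V_k(0,-r_j;K)$. By \eqref{eq:sum} and \eqref{eq:rk},
$$
\dist(x_k,\omega(t_j,K))\le2^{1-j}+2^{-j}\qquad\forall k>j.
$$
Each $\omega(t_j,K)$ is compact, so the sequence $x_k$ is totally bounded. Since $X$ is complete, in both cases a subsequence converges to some $x_\star$.

\medskip\noindent\emph{Step 3: the point $x_\star$ is not attracted.}
Fix $j$. For large $k$ the time $\sigma=t_k-t_j$ belongs to $[t_k,T]$. Moreover,
$$
V_k(-t_j,0;\cdot)=U(\sigma,t_k;\cdot),\qquad V_j(-t_j,0;\cdot)=U(0,t_j;\cdot).
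$$
Therefore \eqref{eq:xk} and \eqref{eq:sum} give
$$
\eps\le2^{1-j}+\dist(U(0,t_j;x_k),B_0).
$$
Letting $k\to\infty$ along the subsequence and using upper semicontinuity, we find
$$
\dist(U(0,t_j;x_\star),B_0)\ge\eps-2^{1-j}\qquad\forall j.
$$
As $t_j\to-\infty$, the set $B_0$ does not attract $x_\star$ at time $0$. This is a contradiction.
\end{proof}

\subsection{Equivalent conditions}
We can now state the main result.

\begin{theorem}\label{thm:main}
Let $U$ be an upper semicontinuous m-process which is recurrent on bounded sets. The following are equivalent.
\begin{enumerate}
\item $U$ has a backward bounded pullback attractor.
\item $U$ is asymptotically compact and monotonically dissipative.
\item $U$ is asymptotically compact, has backward bounded limit sets, and is point-dissipative at some time.
\end{enumerate}
If $U$ is only recurrent on compact sets, then {\rm(1)} and {\rm(3)} remain equivalent with ``backward compact'' in place of ``backward bounded''. In either case, if {\rm(3)} holds and $B_0$ is point-attracting at some time, the attractor equals $\Omega(N_\eps(B_0))$ for every $\eps>0$.
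\end{theorem}

\begin{proof}
The equivalence of (1) and (2) is Theorem \ref{thm:CZK}, and (1) implies (3), in both versions, by \ref{A2}. Assume (3). All hypotheses are preserved by a translation of time, so we may suppose that $B_0$ is point-attracting at time $0$. Given $B\in\B$, put $L=\bigcup_{\tau\le0}\omega(\tau,B)$.

In the bounded version we apply Proposition \ref{prop:core}(b) with $K=N_1(L)$. In the compact version we apply Proposition \ref{prop:core}(a) with $K=\overline L$ and $J=(-\infty,0]$. By \ref{A1}, the family $\Omega(N_\eps(B_0))$ is the pullback attractor. It is a limit set, so it is backward bounded, respectively backward compact.
\end{proof}

\begin{remark}
In the autonomous case $\omega(t,B)$ does not depend on $t$, and we recover the theorem of Melnik and Valero \cite{MV} on point-dissipative m-semiflows. In general, if $U$ also has closed values, then each $U(t,\tau;\cdot)$ has closed graph. The attractor of Theorem \ref{thm:main} is then negatively invariant, and it is invariant if $U$ is strict \cite[Proposition 4.2 and Corollary 4.4]{CZK}.
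\end{remark}

\section{Processes driven by a flow}\label{sec:coc}

\noindent We turn to the question of when \eqref{eq:star} holds with no assumption on the limit sets. Let $\K$ be the space of nonempty compact subsets of $X$ with the Hausdorff metric, and let $\{\theta_t\}_{t\in\br}$ be a flow on a set $\Sigma$. An \emph{m-cocycle} is a map $\varphi:[0,\infty)\times\Sigma\times X\to\K$ such that
$$
\varphi(0,p,x)=\{x\},\qquad\varphi(t+s,p,x)\subset\varphi(t,\theta_sp,\varphi(s,p,x)).
$$
Each $p\in\Sigma$ defines an m-process $U_p(t,\tau;x)=\varphi(t-\tau,\theta_\tau p,x)$. Its limit sets satisfy $\omega_p(\tau,B)=\omega_{\theta_\tau p}(0,B)$.

\subsection{Measure preserving flows}

\begin{theorem}\label{thm:random}
Let $X$ be complete and separable. Let $\theta$ be a jointly measurable flow preserving a probability measure $\mu$ on $\Sigma$. Let $\varphi$ be an m-cocycle which is measurable in $(t,p)$ and continuous in $x$. Then, for $\mu$-almost every $p$, the m-process $U_p$ has a pullback attractor if and only if it is asymptotically compact and point-dissipative at time $0$.
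\end{theorem}

\begin{proof}
Measurability of subsets of $\Sigma$ will refer to the $\mu$-completion. Fix a ball $B$.

\medskip\noindent\emph{Step 1: countably many compact sets.}
For a nonempty closed set $C$, let $E(C)$ be the set of $p$ such that $C$ attracts $B$ under $U_p$ at time $0$. The function $(\tau,p)\mapsto\dist(U_p(0,\tau;B),C)$ is jointly measurable, because $B$ may be replaced by a countable dense subset. By the measurable projection theorem \cite[III.44]{DM}, the sets
$$
\{p:\dist(U_p(0,\tau;B),C)>1/m\text{ for some }\tau\le-n\}
$$
are measurable. Hence so is $E(C)$.

Let $\{z_i\}$ be dense in $X$, and put
$$
C_{m,n}=N_{1/m}(\{z_1,\dots,z_n\}),\qquad Q=\bigcap_m\bigcup_nE(C_{m,n}).
$$
If $U_p$ is asymptotically compact, then a compact set attracts $B$ at time $0$, and so $p\in Q$. The sets $E(C_{m,n})$ increase with $n$. For $l,m\ge1$ we may thus choose $n(l,m)$ with $\mu(Q\setminus E(C_{m,n(l,m)}))\le2^{-l-m}$. Define
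$$
K_l=\bigcap_mC_{m,n(l,m)},\qquad F_l=\bigcap_mE(C_{m,n(l,m)}).
$$
Then $K_l$ is compact, $\omega_p(0,B)\subset K_l$ for $p\in F_l$, and $\mu(Q\setminus F_l)\le2^{-l}$. In particular, almost every $p\in Q$ lies in some $F_l$.

\medskip\noindent\emph{Step 2: return sequences.}
For fixed $l$ consider
$$
\Psi(p)=\Big(\mathbf 1_{F_l}(\theta_kp),\ \varphi(i,\theta_kp,\cdot)|_{K_l}\Big)_{k\in\bz,\,i\in\bn}.
$$
The space $C(K_l,\K)$ is separable, and its Borel $\sigma$-algebra is generated by the evaluations. So $\Psi$ is a measurable map into a separable metrizable space. Apply the Poincar\'e recurrence theorem to the preimages of a countable base. It follows that for almost every $p$ there are integers $s_n\to-\infty$ with $\Psi(\theta_{s_n}p)\to\Psi(p)$.

For such a point $p$, the sequence $s_n$ is a return sequence for $U_p$ on $K_l$, with $\bt=\bz$. If moreover $p\in F_l$, then condition (a) of Proposition \ref{prop:core} holds with $K=K_l$ and $J=\{\tau\in\bz:\theta_\tau p\in F_l\}$.

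\medskip\noindent\emph{Step 3: conclusion.}
Discard the null sets found above, for all $l$ and all balls $B$ with center $z_1$ and integer radius. Let $p$ be a remaining point such that $U_p$ is asymptotically compact and has a point-attracting set $B_0$ at time $0$. Proposition \ref{prop:core} gives $\omega_p(t,B)\subset\omega_p(t,N_1(B_0))$ for all these balls, and hence for all bounded sets. We conclude by \ref{A1}. The converse follows from \ref{A2}.
\end{proof}

\begin{remark}
The set $B_0$ may depend on $p$ in an arbitrary way: no measurability or growth condition is imposed. On the other hand, it must attract all points for the given $p$. This differs from the random point attractors of \cite{Cr01,CS}, for which the exceptional null set may depend on $x$. The importance of this distinction is already visible in an example on the circle in \cite{CS}, where the minimal point attractor is a singleton but the limit sets of all points together are dense.
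\end{remark}

\subsection{Compact flows}
Let now $\theta$ be a continuous flow on a compact metric space $\Sigma$. Denote by $\alpha(p)$ the closed invariant set of all limits of sequences $\theta_{\tau_n}p$ with $\tau_n\to-\infty$. The point $p$ is \emph{backward recurrent} if $p\in\alpha(p)$. It is \emph{periodic} if $\theta_\ell p=p$ for some $\ell>0$; this includes rest points. A \emph{continuous} m-cocycle is one that is jointly continuous, on any complete metric space $X$.

\begin{theorem}\label{thm:class}
Let $p\in\Sigma$.
\begin{enumerate}
\item Statement \eqref{eq:star} holds for $U_p$, for all continuous m-cocycles, if and only if $p$ is periodic.
\item Statement \eqref{eq:star} holds for $U_p$, for all continuous m-cocycles such that $U_p$ has backward compact limit sets, if and only if $p$ is backward recurrent.
\end{enumerate}
The counterexamples can be taken single-valued, on $\br^2$ or $\br^4$, with one ball that is point-attracting at all times.
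\end{theorem}

\begin{proof}[Proof of sufficiency]
If $\theta_\ell p=p$, apply Proposition \ref{prop:core}(a) with $s_n=-n\ell$, $J=\ell\bz$ and $K=\omega_p(0,B)$, and then \ref{A1}. If $\theta_{s_n}p\to p$ with $s_n\to-\infty$, then \eqref{eq:rec} holds on every compact set by uniform continuity, and Theorem \ref{thm:main} applies.
\end{proof}

Necessity is proved in Sections \ref{sub:nonrec} and \ref{sub:aper}.

\section{Sharpness of the assumptions}\label{sec:ex}

\noindent We first complete the proof of Theorem \ref{thm:class}, and then examine the continuity assumptions.

\subsection{A model cocycle}
Let $\theta$ be a continuous flow on a compact metric space $\Sigma$. Let $h:\Sigma\to\br^m$ and $\beta:\br\times\Sigma\to\br$ be continuous, with $\beta(t+s,y)=\beta(t,\theta_sy)+\beta(s,y)$. For $x=(\xi,\eta)\in\br\times\br^m$ and $w=\eta-h(y)$, define
\begin{equation}\label{eq:model}
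\varphi(t,y,x)=\left(\frac{\e^{\beta(t,y)}\xi}{G(t,w)},\ h(\theta_ty)+\frac{\e^tw}{G(t,w)}\right),
\end{equation}
where $G(t,w)=\sqrt{1+|w|^2(\e^{2t}-1)}$. For $\beta=0$ and $h=0$ this is the solution map of
$$
\xi'=-|w|^2\xi,\qquad w'=(1-|w|^2)w.
$$
That map commutes with dilations of $\xi$, so \eqref{eq:model} is a continuous single-valued cocycle.

\begin{lemma}\label{lem:model}
Let $p\in\Sigma$, and suppose that $\beta(t-\tau,\theta_\tau p)=a(t)-a(\tau)$ for a function $a\ge0$ which vanishes along a sequence $\tau_i\to-\infty$. Assume that
\begin{equation}\label{eq:miss}
\lim_{\tau\to-\infty}\Big(a(\tau)+\e^{-\tau}|\eta-h(\theta_\tau p)|\Big)=\infty\qquad\forall\eta\in\br^m.
\end{equation}
Then $U_p$ is asymptotically compact, and the ball of radius $2+\max|h|$ about the origin is point-attracting at all times, but $U_p$ has no pullback attractor. If $a\equiv0$, the limit sets are backward compact.
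\end{lemma}

\begin{proof}
Let $t-\tau\ge1$ and $w=\eta-h(\theta_\tau p)$. Then $G(t-\tau,w)\ge\max\{1,\frac12\e^{t-\tau}|w|\}$. Hence the second component of $U_p(t,\tau;x)$ has norm at most $2+\max|h|$. The first component has modulus
$$
\frac{\e^{a(t)}|\xi|}{\e^{a(\tau)}G(t-\tau,w)}\le\e^{a(t)}|\xi|.
$$
This gives asymptotic compactness, and backward compactness when $a\equiv0$. By \eqref{eq:miss}, the denominator tends to infinity as $\tau\to-\infty$, for fixed $t$ and $x$. This gives point attraction.

Finally, for every $\xi\in\br$ the points $(\xi,h(\theta_{\tau_i}p))$ form a bounded set, and
$$
U_p\big(t,\tau_i;(\xi,h(\theta_{\tau_i}p))\big)=\big(\e^{a(t)}\xi,h(\theta_tp)\big).
$$
So a closed set attracting all bounded sets at time $t$ contains a line.
\end{proof}

\subsection{Points that are not recurrent}\label{sub:nonrec}
Suppose $p\notin\alpha(p)$. Then $p$ is not periodic, and its orbit does not meet $\alpha(p)$. On the closed set $\{\theta_\tau p:\tau\le0\}\cup\alpha(p)$, define
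$$
h(\theta_\tau p)=\frac1{1+|\tau|},\qquad h=0\text{ on }\alpha(p).
$$
This function is continuous. Indeed, if $\theta_{\tau_n}p$ converges to a point of $\alpha(p)$, then $\tau_n\to-\infty$; if it converges to $\theta_\tau p$, then $\tau_n$ is bounded and hence tends to $\tau$.

Extend $h$ to $\Sigma$ by Tietze's theorem, and take $m=1$, $\beta=0$. Condition \eqref{eq:miss} holds both for $\eta=0$ and for $\eta\ne0$. Lemma \ref{lem:model} now proves necessity in Theorem \ref{thm:class}(2), and also in Theorem \ref{thm:class}(1) for these points $p$.

\subsection{Recurrent points that are not periodic}\label{sub:aper}
Suppose that $p\in\alpha(p)$ is not periodic. We construct $h:\Sigma\to\br^3$ and $\beta$ as in Lemma \ref{lem:model}. The function $\beta$ will be a series of coboundaries, in the tradition of the examples of Besicovitch \cite{Bes} and of Conley and Miller \cite{CM}.

\pt{A second orbit.}
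For every $n\ge1$, the set $\{\theta_\tau p:\tau<-n\}$ is dense in $\alpha(p)$. It is disjoint from the closed sets
$$
\Gamma_n=\{\theta_rp:|r|\le n\},\qquad\{y:\theta_ty=y\text{ for some }t\in[1/n,n]\}.
$$
By Baire's theorem there is a point $q\in\alpha(p)$ which is neither periodic nor on the orbit of $p$. Put $\Lambda_n=\{\theta_rq:|r|\le n\}$.

\pt{The function $h$.}
The set of $h\in C(\Sigma,\br^3)$ with $h(\Gamma_n)\cap h(\Lambda_n)=\emptyset$ is open. We check that it is dense. Replacing $h$ by $\delta^{-1}\int_0^\delta h(\theta_r\,\cdot)\,dr$ with small $\delta$, we may assume that $h$ is Lipschitz along orbits. Then the difference set $h(\Lambda_n)-h(\Gamma_n)$ is a Lipschitz image of a square, so it is a null set in $\br^3$. Take a small vector $v$ outside it, and a continuous $\chi:\Sigma\to[0,1]$ equal to $1$ on $\Gamma_n$ and to $0$ on $\Lambda_n$. The function $h+v\chi$ maps $\Gamma_n$ and $\Lambda_n$ to disjoint sets.

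By Baire's theorem we can therefore fix $h\in C(\Sigma,\br^3)$ which maps the orbits of $p$ and $q$ to disjoint sets.

\pt{The times $\tau_i$.}
Choose points $p_i\to q$ on the orbit of $p$, and put
$$
\delta_i=\min\{|h(\theta_rp_i)-h(\theta_{r'}q)|:|r|,|r'|\le i\}>0.
$$
Since $p_i\in\alpha(p)$, there are arbitrarily negative $\tau$ for which $\theta_\tau p$ is as close to $p_i$ as we wish. Hence we can choose $\tau_i\le-i$ such that $\theta_{\tau_i}p\to q$ and
\begin{equation}\label{eq:slow}
|h(\theta_{\tau_i+r}p)-h(\theta_{r'}q)|\ge\frac{\delta_i}2\ge i\,\e^{\tau_i}\qquad\forall\,|r|,|r'|\le i.
\end{equation}
Let $M=\{\tau_i:i\ge1\}$ and $Y=\{q\}\cup\{\theta_\tau p:\tau\in M\}$. The set $Y$ is compact, and $q$ is its only accumulation point. Moreover, $\theta_\tau p\in Y$ if and only if $\tau\in M$.

We claim that for every $R\ge1$ there is $c(R)>0$ such that
\begin{equation}\label{eq:exact}
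\begin{gathered}
y\in Y,\quad1\le|u|\le R,\quad\dist(\theta_uy,Y)<c(R)\\
\implies\quad\theta_{u'}y\in Y\text{ for some $u'$ with }|u'-u|\le1.
\end{gathered}
\end{equation}
Otherwise there are $y_n\to y$ and $u_n\to u\ne0$ violating the conclusion, with $\theta_uy\in Y$. By the choice of $q$ we have $y\ne q$. Hence $y_n=y$ for large $n$, and $u'=u$ satisfies the conclusion after all.

\pt{The function $\beta$.}
For $j\ge1$ put $L_j=2^j/c(2\cdot4^{j+1})$ and
$$
g_j(y)=\inf_{r\in\br}\Big(2^{-j}|r|+L_j\dist(\theta_ry,Y)\Big).
$$
The infimum may be restricted to a compact interval independent of $y$, so $g_j$ is continuous. It is nonnegative, it vanishes on $Y$, and $|g_j(\theta_ty)-g_j(y)|\le2^{-j}|t|$. Therefore
$$
\beta(t,y)=\sum_{j\ge1}\big(g_j(\theta_ty)-g_j(y)\big),\qquad a(\tau)=\sum_{j\ge1}g_j(\theta_\tau p)\le|\tau-\tau_1|
$$
are continuous. They satisfy the identities required of $\beta$ and $a$ above, and $a(\tau_i)=0$.

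Next we show that
\begin{equation}\label{eq:grow}
a(\tau)\ge\tfrac14\sqrt\rho\qquad\text{whenever }\rho:=\dist(\tau,M)\ge4.
\end{equation}
Choose $i$ with $|\tau-\tau_i|=\rho$, and $j\ge1$ with $4^j\le\rho<4^{j+1}$. It suffices to prove that $g_j(\theta_\tau p)\ge2^{j-1}$. If this fails, there is $r$ with
$$
|r|<\tfrac12\,4^j\le\tfrac12\rho,\qquad\dist(\theta_{\tau+r}p,Y)<c(2\cdot4^{j+1}).
$$
The number $u=\tau+r-\tau_i$ satisfies $1\le|u|\le2\cdot4^{j+1}$. By \eqref{eq:exact} with $y=\theta_{\tau_i}p$, there is a point of $M$ within distance $1$ of $\tau+r$. Its distance from $\tau$ is less than $\rho/2+1\le\rho$, contrary to the definition of $\rho$.

\pt{Verification of \eqref{eq:miss}.}
Suppose that both terms in \eqref{eq:miss} stay bounded along a sequence $\sigma_k\to-\infty$. By \eqref{eq:grow}, after passing to a subsequence we have $\sigma_k=\tau_{i_k}+r_k$ with $i_k\to\infty$ and $r_k\to r$. Since the second term is bounded,
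$$
\eta=\lim_{k\to\infty}h(\theta_{\sigma_k}p)=h(\theta_rq).
$$
But then \eqref{eq:slow} gives $\e^{-\sigma_k}|\eta-h(\theta_{\sigma_k}p)|\ge i_k\e^{-r_k}\to\infty$, a contradiction.

Lemma \ref{lem:model} applies, and the proof of Theorem \ref{thm:class} is complete.\qed

\medskip

Take for $\theta$ an irrational linear flow on the two-dimensional torus. The process just constructed is recurrent on bounded sets, since these are relatively compact. Thus the condition on the limit sets cannot be removed from Theorem \ref{thm:main}(3), and the null set cannot be removed from Theorem \ref{thm:random}.

\subsection{Weaker continuity properties}
Some continuity is needed already in the autonomous case \cite[Example 6.6]{CZK}. The two examples below concern the natural weakenings of our assumptions. In both of them, $\Sigma\subset\bc^2$ is the torus $|p_1|=|p_2|=1$, with the flow $\theta_tp=(\e^{it}p_1,\e^{i\sqrt2t}p_2)$.

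\begin{example}
On $X=\bc^2$ define $\varphi(0,p,z)=\{z\}$ and, for $t>0$,
$$
\varphi(t,p,z)=\begin{cases}\{0,r\theta_tp\}&\text{if }z=rp\text{ with }r>0,\\\{0\}&\text{otherwise}.\end{cases}
$$
This is a strict m-cocycle, and it is jointly upper semicontinuous in $(p,z)$. Every $U_p$ is asymptotically compact with backward compact limit sets. A given $z$ lies on the ray through $\theta_\tau p$ for at most one $\tau$, so $\{0\}$ is point-attracting at all times. However, $r\theta_tp\in\omega_p(t,r\Sigma)$ for every $r>0$, and no $U_p$ has a pullback attractor.

Hence continuity cannot be replaced by upper semicontinuity in Theorems \ref{thm:random} and \ref{thm:class}(2). Likewise, in Theorem \ref{thm:main} the uniform convergence \eqref{eq:rec} cannot be replaced by the requirement that
$$
\dist(U(t+s_n,\tau+s_n;x_n),U(t,\tau;x))\to0\qquad\text{whenever }x_n\to x.
$$
\end{example}

For strict autonomous m-semiflows, a closed graph at one positive time can take the place of upper semicontinuity \cite[Theorem 4.6]{CZ}. This has no counterpart in Theorem \ref{thm:main}, even if all graphs are closed.

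\begin{example}
Put $\gamma(\sigma)=\theta_\sigma(1,1)$ and $d(\sigma)=|\gamma(\sigma)-\gamma(0)|$, so that $|\gamma(\sigma)-\gamma(\tau)|=d(\sigma-\tau)$. Since $\sqrt2$ is badly approximable, there is $\kappa>0$ with $d(\sigma)\ge\kappa/|\sigma|$ for $|\sigma|\ge1$. Let $X=\bc^2\times\ell^2(\br)$, and let $\{e_\sigma\}_{\sigma\in\br}$ be the standard orthonormal basis of $\ell^2(\br)$.

Let $t>\tau$. If $z=r\gamma(\sigma)$ with $r>0$, which determines $r$ and $\sigma$, set
$$
\Phi(t,\tau;z)=r\,\e^{-(t-\tau)\sqrt{d(\sigma-\tau)}}\Big(\gamma(\sigma+t-\tau),\ d(\sigma-\tau)\,e_{\sigma+t-\tau}\Big).
$$
For all other $z$ set $\Phi(t,\tau;z)=0$. Define $U(t,\tau;(z,v))=\{0,\Phi(t,\tau;z)\}$ and $U(t,t;x)=\{x\}$. The difference between the parameter $\sigma$ and the current time is conserved, so $U$ is a strict m-process.

\pt{$U$ has closed graphs:}
let $z_n\to z$ and $\Phi(t,\tau;z_n)\to\zeta\ne0$. Then $z_n=r_n\gamma(\sigma_n)$ for large $n$, with $r_n\to r>0$. If $\sigma_n$ has a constant subsequence, clearly $\zeta=\Phi(t,\tau;z)$. Otherwise we may assume that the $\sigma_n$ are distinct. The second components of $\Phi(t,\tau;z_n)$ are then orthogonal and convergent, so they tend to $0$. This forces $d(\sigma_n-\tau)\to0$. Hence $z=r\gamma(\tau)$ and $\zeta=(r\gamma(t),0)=\Phi(t,\tau;z)$.

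\pt{$U$ is recurrent on bounded sets:}
shifting $t$ and $\tau$ by $s$ only changes the number $d(\sigma-\tau)$ in the formula for $\Phi$, and by at most $d(s)$. So any $s_n\to-\infty$ with $d(s_n)\to0$ is a return sequence.

\pt{$U$ is asymptotically compact, with backward compact limit sets:}
the first component of $\Phi(t,\tau;z)$ has norm at most $|z|$, and the second has norm at most $|z|/(t-\tau)^2$.

\pt{$U$ is point-dissipative:}
for fixed $\sigma$ and $t$, we have
$$
(t-\tau)\sqrt{d(\sigma-\tau)}\ge\sqrt\kappa\,(t-\tau)|\sigma-\tau|^{-1/2}\to\infty\qquad\text{as }\tau\to-\infty.
$$
So $\{0\}$ is point-attracting at all times.

\pt{$U$ has no pullback attractor:}
for every $r>0$ and $\tau<t$, we have $(r\gamma(t),0)\in U(t,\tau;(r\gamma(\tau),0))$. Thus any closed set attracting all bounded sets at time $t$ contains a ray.
\end{example}

\end{document}
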